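# An exact and minimax optimal test for elliptical distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many multivariate methods presuppose that the data are elliptically distributed. When the center and shape are unknown, the omnibus tests in use for this assumption are calibrated only asymptotically, and the tests designed for high dimensions examine particular consequences of it. We construct a randomized p-value that is exactly uniform under every elliptical distribution, in finite samples of any dimension $d$, with no moment or smoothness conditions. At level $\alpha$, it detects with probability $1-\beta$ every distribution whose halfspace distance from the elliptical family is at least $\epsilon$, as soon as $n\ge C\{d+\log(1/\alpha\beta)\}/\epsilon^2$. Up to the absolute constant $C$, no test can do this with fewer observations. A version for sparse departures is optimal also when $d$ exceeds $n$. The proof rests on a dimension-free stability theorem for ellipticity. We further give a simple standardization that makes blocks of elliptical data exactly rotation invariant. It yields an exact test from any statistic, and for the kernel-embedding statistic of Tang and Li it loses no local asymptotic power.

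## 1. Introduction

Sliced inverse regression (Li, 1991), elliptical graphical models (Vogel and Fried, 2011) and much of robust multivariate analysis are justified by the assumption of an elliptical distribution. A test of this assumption should have a known null distribution, should detect every kind of departure, and should remain effective when the dimension is large. The obstacle is that the null hypothesis leaves the center, the shape matrix and the radial distribution unspecified.

If the center and shape are known, the problem reduces to testing a spherical distribution. Exact tests are then obtained by rotating the observations (Diks and Tong, 1999; Zhu and Neuhaus, 2003) or from signs and ranks (Huang and Sen, 2023; Banerjee and Ghosh, 2024). These arguments no longer give exactness once estimates are substituted for the parameters.

For unknown parameters, Beran (1979), Koltchinskii and Sakhanenko (2000), Huffer and Park (2007) and Albisetti, Balabdaoui and Holzmann (2020) rely on limit theorems or the bootstrap. Schott (2002) and Babić et al. (2021) target specific departures. Tang and Li (2024) develop an omnibus test by kernel embedding. They derive its limiting null distribution for fixed $d$, and prove consistency of the statistic for sub-Gaussian data when $\log n\ll d\ll n^{1/4}$. Tang, Ma and Li (2025) give an entropy-based test with asymptotic size control. In high dimensions, Wang and Lopes (2026) and Wu et al. (2026) test identities for the kurtosis, and Zhang and Feng (2026) test correlations between length and direction. These three tests are asymptotic and address necessary conditions only. Iwashita and Klar (2014, 2020) are closest to our use of finite-sample invariance. They build a test of a necessary condition from independent matrices of scaled residuals, which we discuss in Section 5.1.

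We call a test *exact* if its rejection probability equals $\alpha$ under every elliptical distribution. To our knowledge, no exact test consistent against all alternatives was previously available. In this paper we construct such tests and show that exactness has no cost in either of two senses.

1. **Sample size.** An exact test attains the minimax sample size $\{d+\log(1/\alpha\beta)\}/\epsilon^2$ over all distributions at halfspace distance at least $\epsilon$ from the elliptical family (Theorems 2–4). For fixed small $\epsilon$, uniformly consistent testing is therefore possible if and only if $d=o(n)$.
2. **Local power.** The statistic of Tang and Li has an exact version whose p-value is asymptotically the same as that obtained from its true limiting distribution (Theorems 5 and 6).

A conservative test with the first rate can be had by thresholding a minimum distance with the Vapnik–Chervonenkis inequality, but its size is unknown and typically far below $\alpha$. The difficulty is to reach this rate with a statistic whose null distribution is known.

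The basic idea is that a lower triangular matrix can absorb any shape matrix. Rotating an elliptical vector therefore changes its distribution only by a triangular affine map. A rule that ignores such maps cannot tell whether a block of data has been rotated, so its number of correct guesses is exactly binomial. Our main technical result is a quantitative converse: when no rule can tell, and the differences of observations point in nearly Gaussian directions, the distribution is nearly elliptical, with a constant free of $d$.

Several ingredients are borrowed. The angular Gaussian law of elliptical directions is from Tyler (1987), the use of differences to remove the center is from Dümbgen (1998), and Soloveychik (2020) gives an asymptotic test of that law. Halfspace distances were used for symmetry models by Beran and Millar (1997). Counting correct guesses on held-out data is the device of classifier two-sample tests (Lopez-Paz and Oquab, 2017). The triangular invariance of Cholesky residuals is classical (Eaton, 1983), and randomization over blocks appears in Canay, Romano and Shaikh (2017).

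Section 2 states the characterization and its quantitative converse. Section 3 constructs the test and proves its validity, and Section 4 gives matching upper and lower bounds on its sample size. Section 5 treats the kernel-embedding statistic, and Section 6 discusses limitations. The longer proofs are in Appendix A.

## 2. Elliptical distribution and a parameter-free characterization

### 2.1. Elliptical distributions and distances

Throughout, $d\ge2$. The letters $C,c$ denote positive constants that may change from line to line. They are absolute unless stated otherwise. We write $\mathcal L(X)$ for the distribution of $X$, and $gP$ for the image of $P$ under a map $g$.

A random vector $Z$ is spherical if $\mathcal L(OZ)=\mathcal L(Z)$ for every orthogonal $O$. Let $\mathcal E_d$ be the class of distributions of
$$X=\mu+\Lambda^{1/2}Z, \tag{2.1}$$
where $\mu\in\mathbb R^d$, $\Lambda$ is positive definite, and $Z$ is spherical with $\Pr(Z=0)=0$. Members of $\mathcal E_d$ give probability zero to every hyperplane. They need not have a density or any moment. Given an i.i.d. sample $X_1,\dots,X_n$ from $P$, we test $H_0:P\in\mathcal E_d$.

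Define the halfspace distance and the departure from ellipticity by
$$d_H(P,Q)=\sup_{u,t}\,|P(u^{\mathsf T}x\le t)-Q(u^{\mathsf T}x\le t)|,\qquad \Delta(P)=\inf_{Q\in\mathcal E_d}d_H(P,Q).$$
Thus $\Delta(P)$ is the smallest uniform error with which an elliptical model can reproduce the distribution functions of all linear combinations of $X$. It is affine invariant.

**Lemma 1.** *$\Delta(P)=0$ if and only if $P\in\mathcal E_d$.*

We need two auxiliary distances. Let $\mathcal C$ be the class of sets $\{x:\ell_1(x)\ell_2(x)>0\}$ with $\ell_1,\ell_2$ affine functions, and let $\mathcal C_0$ be the subclass with $\ell_1,\ell_2$ linear. Put
$$\rho(P,Q)=\sup_{D\in\mathcal C}|P(D)-Q(D)|,\qquad \rho_0(P,Q)=\sup_{D\in\mathcal C_0}|P(D)-Q(D)|.$$
Then $d_H\le\rho$ and $\rho_0\le\rho$. Applying one affine map to both arguments cannot increase $\rho$, and applying one linear map cannot increase $\rho_0$.

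Each member of $\mathcal C$ is a union of two intersections of two halfspaces, so $\mathcal C$ has VC dimension at most $Cd$. By Theorem 8.3.23 of Vershynin (2018), the empirical distribution $P_n$ satisfies $E\rho(P_n,P)\le C\sqrt{d/n}$. The bounded differences inequality then gives an absolute constant $C_0$ such that, for every $P$,
$$\Pr\{\rho(P_n,P)>t\}\le e^{-nt^2/2}\qquad\text{whenever } nt^2\ge C_0d. \tag{2.2}$$

### 2.2. Two properties of elliptical distributions

A *comparison* is a triple $\gamma=(B_0,B_1,H)$, where $B_0$ is a $2\times d$ matrix of rank 2 and one of the following holds.

* *Reflection:* $B_1=-B_0$, and $H$ is the group of translations of $\mathbb R^2$.
* *Rotation:* $B_1=NB_0$ for a $2\times 2$ rotation $N$, and $H$ is the group of maps $y\mapsto Ly+b$, where $L$ is lower triangular with positive diagonal and determinant 1.

Let $\tilde P=\mathcal L(X-X')$, where $X,X'$ are independent with distribution $P$.

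**Proposition 1.** *If $P$ is given by (2.1), then*

1. *the direction of $X-X'$ is distributed as the direction of a $N(0,\Lambda)$ vector;*
2. *for every comparison there is $h\in H$ with $B_1P=hB_0P$.*

*Proof.* The vector $Z-Z'$ is spherical and almost surely nonzero, which gives part 1. For a reflection, take $h(y)=y-2B_0\mu$. For a rotation, let $L_i$ be the lower triangular Cholesky factor of $B_i\Lambda B_i^{\mathsf T}$. Then $B_iX$ is distributed as $B_i\mu+L_i(Z_1,Z_2)^{\mathsf T}$, and $\det L_0=\det L_1$. Take $h(y)=B_1\mu+L_1L_0^{-1}(y-B_0\mu)$. □

We measure the failure of the first property by
$$A_0(R)=\inf_{\Sigma\succ0}\rho_0(R,N(0,\Sigma)),\qquad A(P)=A_0(\tilde P).$$
For the second, define for distributions $R,R'$ on $\mathbb R^2$
$$\rho_\gamma(R,R')=\inf_{h\in H}\rho(hR,R').$$
Since $H$ is a group of isometries of $\rho$, this is a pseudometric bounded by $\rho$. Put
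$$\Gamma_\gamma(P)=\rho_\gamma(B_0P,B_1P),\qquad \Gamma(P)=\sup_\gamma\Gamma_\gamma(P).$$
Finally, let $\tau(P)=\sup_xP(\{x\})$ and
$$\Xi(P)=\max\{A(P),\Gamma(P),\tau(P)\}.$$

The functionals $A,\Gamma,\tau$ are affine invariant and vanish on $\mathcal E_d$. Moreover,
$$|F(P)-F(Q)|\le2\rho(P,Q)\qquad\text{for }F=A,\ \Gamma_\gamma,\ \Gamma,\ \tau,\ \Xi. \tag{2.3}$$
For $\Gamma_\gamma$ this is the triangle inequality. For $A$, conditioning on one term of $X-X'$ at a time gives $\rho_0(\tilde P,\tilde Q)\le2\rho(P,Q)$. For $\tau$, almost every hyperplane through $x$ has the same $P$- and $Q$-measures as $\{x\}$, and the complement of a hyperplane belongs to $\mathcal C$.

### 2.3. A dimension-free converse

**Theorem 1.** *There is an absolute constant $C$ such that, for every $d\ge2$ and every Borel probability measure $P$ on $\mathbb R^d$,*
$$\Delta(P)\le C\,\Xi(P).$$

In the proof, $A$ supplies a global shape matrix. The comparisons then force the one-dimensional marginals to agree, and their centers to be nearly linear in the direction.

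## 3. Construction of the test

### 3.1. Test statistic

Let $n\ge4$ and $C_1=\max(32C_0,80)$. Use the first $n_0=\lfloor n/2\rfloor$ observations as a pilot sample, with empirical distribution $\hat P$. Compute $\hat A=A(\hat P)$, $\hat\Gamma=\Gamma(\hat P)$, and a comparison $\hat\gamma=(B_0,B_1,H)$ attaining $\hat\Gamma$. The other $n_1=n-n_0$ observations are used as follows.

*Case 1: $\hat A\ge\hat\Gamma$.* Form the differences of $\lfloor n_1/2\rfloor$ disjoint pairs, and let $S$ be the value of $A_0$ at their empirical distribution. Let $S^*$ be the value of $A_0$ at the empirical distribution of $\lfloor n_1/2\rfloor$ independent $N(0,I_d)$ vectors.

*Case 2: $\hat A<\hat\Gamma$.* Form $m=\lfloor n_1/k\rfloor$ disjoint blocks of size $k=\lceil C_1/\hat\Gamma^2\rceil$. For block $j$, toss a fair coin $I_j\in\{0,1\}$, and let $R_j$ be the empirical distribution of the block after multiplication by $B_{I_j}$. Guess the coin by
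$$\hat I_j=\mathbf 1\{\rho_{\hat\gamma}(R_j,B_1\hat P)<\rho_{\hat\gamma}(R_j,B_0\hat P)\}.$$
Let $S$ be the number of correct guesses, and let $S^*$ be binomial$(m,1/2)$. The value $m=0$ is allowed.

In either case, with $\Pr^*$ referring to $S^*$ alone and $U$ an independent uniform variable on $[0,1]$, set
$$p_n={\Pr}^*(S^*>S)+U\,{\Pr}^*(S^*=S). \tag{3.1}$$
If two observations coincide, reset $p_n$ to 0. We reject $H_0$ when $p_n\le\alpha$.

For empirical distributions, $\rho_\gamma$ and $\Gamma_\gamma$ are semialgebraic functions of the data and of $\gamma$ taking finitely many values. Hence $\hat\gamma$ exists and can be chosen measurably. The other suprema in this paper are measurable in the completed probability space.

### 3.2. Validity

**Theorem 2.** *For every $n\ge4$, $d\ge2$ and $P\in\mathcal E_d$, the p-value $p_n$ is uniform on $[0,1]$.*

*Proof.* Coincidences have probability zero. It suffices to show that, given the pilot sample, $S$ and $S^*$ have the same distribution.

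In Case 1, $S$ is unchanged if each difference is multiplied by a positive scalar, or if all are multiplied by one invertible matrix. The claim follows from part 1 of Proposition 1.

In Case 2, take $h$ from part 2 of Proposition 1. The distribution of $R_j$ given $I_j=1$ is that of $hR_j$ given $I_j=0$. Since $\rho_{\hat\gamma}(hR,\cdot)=\rho_{\hat\gamma}(R,\cdot)$, the guess $\hat I_j$ is independent of $I_j$. The blocks are independent, so $S$ is binomial$(m,1/2)$. □

The proof does not use the value of $C_1$ or the optimality of $\hat\gamma$. These affect only the power.

## 4. Uniform power bounds

### 4.1. General alternatives

**Theorem 3.** *There are absolute constants $C,c$ with the following property. Let $P$ be any Borel probability measure on $\mathbb R^d$ with $\Delta(P)\ge\epsilon$, or with $\Xi(P)\ge\epsilon$. If $n\epsilon^2\ge Cd$, then*
$$\Pr\big(p_n>e^{-cn\epsilon^2}\big)\le e^{-cn\epsilon^2}. \tag{4.1}$$
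*In particular, the level-$\alpha$ test has power at least $1-\beta$ when*
$$n\ge C\,\frac{d+\log(1/\alpha)+\log(1/\beta)}{\epsilon^2}.$$

The p-value does not depend on $\epsilon$, $\alpha$ or $\beta$. By Lemma 1, the test is consistent against every $P\notin\mathcal E_d$.

### 4.2. Sparse alternatives

When $d$ exceeds $n$, departures visible in a few coordinates can still be detected. For $2\le s\le d$, let
$$\Delta_s(P)=\max_{|J|=s}\Delta(P_J),$$
where $P_J$ is the marginal on the coordinates in $J$. Note that $\Delta_d=\Delta$. Use half of the data to choose the set $\hat J$ of size $s$ whose empirical marginal maximizes $\Xi$. Apply the test of Section 3 to these coordinates of the other half.

**Corollary 1.** *For $n\ge8$, the resulting p-value is uniform under every $P\in\mathcal E_d$. It satisfies (4.1) whenever $\Delta_s(P)\ge\epsilon$ and $n\epsilon^2\ge Cs\log(ed/s)$.*

### 4.3. Optimality

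These sample sizes are necessary even for tests that need only be valid at the standard normal distribution.

**Theorem 4.** *There is an absolute constant $c$ with the following property. Let $2\le s\le d$, $0<\epsilon\le c$ and $\alpha,\beta\in(0,1/4]$. Suppose a test rejects with probability at most $\alpha$ under $N(0,I_d)$, and with probability at least $1-\beta$ under every $P$ with $\Delta_s(P)\ge\epsilon$. Then*
$$n\ge c\,\frac{s\log(ed/s)+\log(1/\alpha)+\log(1/\beta)}{\epsilon^2}.$$

The case $s=d$ matches Theorem 3 simultaneously in $d,\epsilon,\alpha$ and $\beta$.

## 5. Exact null distribution for the kernel-embedding statistic

The same triangular invariance gives a second construction, which is easy to compute and accepts any statistic.

### 5.1. Cholesky standardization in random coordinates

Let $\mathbf x$ be a $d\times k$ matrix whose columns are observations, with $k>d$. Let $\bar x$ be their mean, and $L(\mathbf x)$ the lower triangular Cholesky factor of their sample covariance matrix, with divisor $k$. Define
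$$\mathrm{Ch}(\mathbf x)=L(\mathbf x)^{-1}(\mathbf x-\bar x1_k^{\mathsf T}).$$

**Theorem 5.** *Let the columns of $\mathbf X$ be i.i.d. from $P\in\mathcal E_d$, and let $O$ be an independent Haar orthogonal matrix. Then*
$$\mathbf Y=O^{\mathsf T}\,\mathrm{Ch}(O\mathbf X)$$
*satisfies $\mathcal L(R\mathbf Y)=\mathcal L(\mathbf Y)$ for every orthogonal $R$.*

*Proof.* The map $\mathrm{Ch}$ is invariant under translations and under lower triangular matrices with positive diagonal. Write $\mathbf X=\mu1_k^{\mathsf T}+\Lambda^{1/2}\mathbf Z$, and factor $O\Lambda^{1/2}=LO'$ with $L$ such a matrix and $O'$ orthogonal. Then $\mathrm{Ch}(O\mathbf X)=\mathrm{Ch}(O'\mathbf Z)$. Given $O$, this is distributed as $\mathrm{Ch}(\mathbf Z)$. Hence $\mathrm{Ch}(O\mathbf X)$ is independent of $O$, and the result follows from $\mathcal L(RO^{\mathsf T})=\mathcal L(O^{\mathsf T})$. □

The random coordinates cannot be omitted. Take $d=2$ and a radial distribution so spread out that, with probability near 1, one observation is far longer than the others. Its residual under $\mathrm{Ch}$ then has first coordinate near $\pm\sqrt{k-1}$. Since $\sqrt{k-1}$ is the largest possible length of a residual, it lies near the first axis. Under rotation invariance, some column would lie within angle $\delta$ of that axis with probability at most $2k\delta/\pi$.

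The residuals formed with the symmetric square root, which Iwashita and Klar (2014, 2020) use, converge to $\mathrm{Ch}(\mathbf Z)$ when $\Lambda=\mathrm{diag}(1,t)$ and $t\to0$. So they are not rotation invariant for all i.i.d. elliptical samples either, although they are for Gaussian ones.

Now let $n=(m+1)k$, and split the data into blocks $\mathbf X_0,\dots,\mathbf X_m$ of size $k$. Let $\hat\Sigma_0$ be the sample covariance matrix of $\mathbf X_0$. With independent Haar matrices $O_j$, put
$$\mathbf Y_j=O_j^{\mathsf T}\,\mathrm{Ch}(O_j\hat\Sigma_0^{-1/2}\mathbf X_j),\qquad j=1,\dots,m.$$
Under $H_0$ and given $\mathbf X_0$, these matrices are independent and rotation invariant. For any statistic $T$, apply (3.1) to
$$S=T(\mathbf Y_1,\dots,\mathbf Y_m),\qquad S^*=T(R_1\mathbf Y_1,\dots,R_m\mathbf Y_m),$$
where $\Pr^*$ refers to new independent Haar matrices $R_j$. Under $H_0$, the blocks are uniformly distributed on their orbits, given those orbits. Hence the resulting p-value $p_n^\circ$ is exactly uniform. By exchangeability, so is its Monte Carlo version with finitely many draws and randomized ranks.

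### 5.2. Local power and consistency

Fix $d$. Let $\hat\mu,\hat\Sigma$ be the mean and covariance matrix of the full sample, and let $Y_{ji}$ be the columns of $\mathbf Y_j$. For a map $\phi$ from $\mathbb R^d$ to a separable Hilbert space $\mathcal H$, define
$$T_n=\Big\|\frac1{\sqrt n}\sum_{i=1}^n\phi\big(\hat\Sigma^{-1/2}(X_i-\hat\mu)\big)\Big\|^2,\qquad T_n^\circ=\Big\|\frac1{\sqrt{mk}}\sum_{j=1}^m\sum_{i=1}^k\phi(Y_{ji})\Big\|^2 .$$
The statistic of Tang and Li (2024) is $T_n$ with
$$\phi(z)=\kappa_U(\cdot,\|z\|)\otimes\tilde\kappa_\Theta(\cdot,\Theta(z)). \tag{5.1}$$
Here $\Theta(z)$ is the vector of polar angles, $\kappa_U$ and $\kappa_\Theta$ are Gaussian kernels, and $\tilde\kappa_\Theta$ is $\kappa_\Theta$ centered under the uniform distribution of the direction.

**Assumption 1.** The map $\phi$ is bounded, measurable and almost everywhere continuous, and it has mean zero on every sphere centered at the origin.

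**Assumption 2.** We have $X=\mu+\Sigma^{1/2}Z$, where $Z$ is spherical with a density, $\mathrm{var}(Z)=I_d$ and $E\|Z\|^4<\infty$. Furthermore:

(a) The functions $z\mapsto\langle f,\phi(Mz+b)\rangle$, with $\|f\|\le1$ and $(M,b)$ in a neighborhood of $(I_d,0)$, form a Donsker class for $\mathcal L(Z)$.

(b) The map $\Psi(M,b)=E\phi(MZ+b)$ has a derivative $\dot\Psi$ at $(I_d,0)$.

(c) The influence function $\psi(z)=\phi(z)-\dot\Psi\big((zz^{\mathsf T}-I_d)/2,\,z\big)$ satisfies $E\|\psi(Z)\|^2>0$.

**Proposition 2.** *The map (5.1) satisfies Assumption 1. It satisfies Assumption 2 whenever $Z$ is spherical, $\mathrm{var}(Z)=I_d$, $E\|Z\|^4<\infty$, and $Z$ has a bounded $C^1$ density $f_Z$ with $\int(1+\|z\|)\|\nabla f_Z(z)\|\,dz<\infty$.*

Let $\mathbb G$ be the centered Gaussian element of $\mathcal H$ with the covariance of $\psi(Z)$, and let $F$ be the distribution function of $\|\mathbb G\|^2$. It is continuous by (c). The ideal asymptotic p-value, which requires knowledge of $F$, is $1-F(T_n)$.

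**Theorem 6.** *Suppose Assumption 1 holds, $k\to\infty$ and $m\to\infty$. Let $p_n^\circ$ be the exact p-value based on $T_n^\circ$.*

1. *Under Assumption 2, $T_n$ converges in distribution to $\|\mathbb G\|^2$. Under this null distribution, and under every contiguous sequence of alternatives,*
$$T_n^\circ-T_n\xrightarrow{P}0,\qquad p_n^\circ-\{1-F(T_n)\}\xrightarrow{P}0.$$
*The two level-$\alpha$ tests then agree with probability tending to 1.*
2. *If $X$ has a density, mean $\mu$ and covariance matrix $\Sigma$, and $E\phi(\Sigma^{-1/2}(X-\mu))\ne0$, then $p_n^\circ\xrightarrow{P}0$.*

By Corollary 1 of Tang and Li (2024), the expectation in part 2 vanishes for (5.1) only if $X$ is elliptical. Thus the exact test keeps both the consistency and the local power of the kernel-embedding test. Assumption 2 is needed only for this comparison, and plays no role in exactness.

## 6. Discussion

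Both tests use sample splitting and auxiliary randomization, so different runs can give different p-values. For the test of Section 5, Theorem 6 shows that this variation vanishes asymptotically. We have not studied finite-sample power numerically.

The test of Section 5 adds little computation beyond the repeated evaluation of the statistic, but it requires $k>d$ and its power theory is for fixed $d$. The test of Section 3 is optimal in every dimension, but it searches over all planes, and we do not claim an algorithm polynomial in $d$. The hardness of detecting one hidden non-Gaussian direction (Bruna et al., 2021) suggests that some such cost is unavoidable for an omnibus test.

## Appendix A. Proofs

### A.1. Proof of Lemma 1

Suppose $Q_j\in\mathcal E_d$ and $d_H(Q_j,P)\to0$. Then $P$ charges no hyperplane, and $Q_j\to P$ weakly by the Cramér–Wold theorem. Write $Q_j=\mathcal L(\mu_j+\Lambda_j^{1/2}Z_j)$, with $Z_j$ scaled so that $\Pr(Z_{j1}\le1)=3/4$. For $u\ne0$ and $t\in\{-1,0,1\}$,
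$$Q_j\{u^{\mathsf T}x\le u^{\mathsf T}\mu_j+t(u^{\mathsf T}\Lambda_ju)^{1/2}\}=(2+t)/4 .$$
Hence $(\mu_j,\Lambda_j)$ is bounded, and a subsequence converges to some $(\mu,\Lambda)$. The same equalities hold for $P,\mu,\Lambda$, so $\Lambda\succ0$. Therefore $\Lambda^{-1/2}(X-\mu)$ is a weak limit of spherical vectors, and is spherical. It has no atom at 0, so $P\in\mathcal E_d$. The converse is immediate. □

### A.2. Two technical lemmas

Write $\xi\sim_t\xi'$ if the distributions of the real random variables $\xi,\xi'$ are within Kolmogorov distance $t$. Call $\xi$ *$t$-symmetric* if $\xi\sim_t-\xi$.

Let $\omega_\xi(t)$ be the Kolmogorov distance between $\xi+t$ and $\xi$, and $\omega^\times_\xi(t)$ that between $e^t\xi$ and $\xi$. Both functions are even and subadditive. They are nondecreasing in $|t|$, because distribution functions are monotone. Also, $\omega_\xi(t)\to1$ as $t\to\infty$.

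**Lemma A.1.** *If $\xi$ and $\xi'$ are $\eta$-symmetric and $\xi'\sim_\eta\xi+t$, then $\omega_\xi(t)\le4\eta$ and $\xi'\sim_{5\eta}\xi$.*

*Proof.* We have $\xi+t\sim_\eta\xi'\sim_\eta-\xi'\sim_\eta-\xi-t\sim_\eta\xi-t$. Hence $\omega_\xi(t)\le\omega_\xi(2t)\le4\eta$, and the second claim follows. □

The next lemma is a form of Kalton's (1978) theorem that scalar quasi-linear functions on a Hilbert space are close to linear ones. We give a direct proof. A *plane* means a two-dimensional linear subspace.

**Lemma A.2.** *Let $\nu$ be a bounded function on the unit sphere of $\mathbb R^d$, and let $r\ge0$. Suppose every plane $E$ contains a vector $\mu_E$ with $|\nu(u)-u^{\mathsf T}\mu_E|\le r$ for all unit $u\in E$. Then some $\mu\in\mathbb R^d$ satisfies $|\nu(u)-u^{\mathsf T}\mu|\le8r$ for all unit $u$.*

*Proof.* The minimum $D=\min_\mu\sup_u|\nu(u)-u^{\mathsf T}\mu|$ is attained. Subtracting a linear function, assume it is attained at 0. Fix $r'>r$. Then $\|\mu_E\|\le D+r'$ for all $E$.

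Choose $u_0$ with $|\nu(u_0)|\ge D-r'$, and let $w=\pm u_0$ according to the sign of $\nu(u_0)$. For every plane $E\ni u_0$ we have $w^{\mathsf T}\mu_E\ge D-2r'$, and so
$$\|\mu_E-Dw\|^2\le(D+r')^2-2D(D-2r')+D^2=6Dr'+r'^2 .$$
Every unit vector lies in such a plane. Comparing the minimizer 0 with $Dw$ gives $D\le r'+(6Dr'+r'^2)^{1/2}$, which implies $D\le8r'$. Let $r'\downarrow r$. □

### A.3. Proof of Theorem 1

Let $\eta>\max\{A(P),\Gamma(P)\}$. We show that $\Delta(P)\le C\eta+\tau(P)$. Since $\Delta\le1$, we may assume $\eta\le10^{-3}$. By affine invariance, we may also assume
$$\rho_0(\tilde P,N(0,I_d))\le\eta. \tag{A.1}$$

*Step 1: symmetrization.* Let $W$ be any invertible affine image of $X$. Let $F_u$ be the distribution function of $u^{\mathsf T}W$, and $\bar F$ the average of $F_u$ over unit vectors $u$. If $V$ is uniform on the sphere and independent of $W$, every unit projection of $\|W\|V$ has distribution function $\bar F$. Replacing $\|W\|$ by 1 when it vanishes gives a member of $\mathcal E_d$. Therefore
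$$\Delta(P)\le\sup_{\|u\|=1}\|F_u-\bar F\|_\infty+\tau(P). \tag{A.2}$$
It remains to find $W$ for which this supremum is at most $C\eta$.

*Step 2: approximate symmetries of a plane.* Identify a plane $E$ isometrically with $\mathbb R^2$, and let $\Pi$ be the orthogonal projection onto it. The reflection comparison gives $b$ with $\rho(\mathcal L(\Pi X+b),\mathcal L(-\Pi X))\le\eta$. Put $\mu_E=-b/2$ and $X_E=\Pi X-\mu_E$. Then $w^{\mathsf T}X_E$ is $\eta$-symmetric for every $w\in E$.

For unit vectors $u,v\in E$, let $N_u,N_v$ be the rotations with first rows $u^{\mathsf T},v^{\mathsf T}$. Apply the rotation comparison with $B_0=N_u\Pi$ and $B_1=N_v\Pi$. It gives a triangular $L$ such that $M=N_v^{\mathsf T}LN_u$ satisfies, for some vector $b'$,
$$\rho(\mathcal L(MX_E+b'),\mathcal L(X_E))\le\eta,\qquad\det M=1,\qquad M^{\mathsf T}v=L_{11}u,\quad L_{11}>0. \tag{A.3}$$
Let $\mathcal M_E$ be the set of matrices obtained in this way.

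Taking differences in (A.3) gives $\rho_0(M\Pi\tilde P,\Pi\tilde P)\le2\eta$. Together with (A.1), this yields
$$\rho_0(N(0,MM^{\mathsf T}),N(0,I_2))\le4\eta.$$
Let $e^t$ and $e^{-t}$, with $t\ge0$, be the singular values of $M$. In the principal axes of $MM^{\mathsf T}$, the set $\{y_1^2>y_2^2\}\in\mathcal C_0$ has probabilities $(2/\pi)\arctan e^{2t}$ and $1/2$ under these two distributions. Hence $e^{2t}\le\tan(\pi/4+2\pi\eta)$, so $t\le7\eta$.

Combining this with (A.3) and Lemma A.1, we obtain, for all $M\in\mathcal M_E$ and nonzero $w\in E$,
$$w^{\mathsf T}X_E\sim_{5\eta}(M^{\mathsf T}w)^{\mathsf T}X_E,\qquad e^{-7\eta}\le\|M^{\mathsf T}w\|/\|w\|\le e^{7\eta}. \tag{A.4}$$

*Step 3: a common center.* For each unit $u\in\mathbb R^d$, fix a plane $E(u)\ni u$. Put $\nu(u)=u^{\mathsf T}\mu_{E(u)}$ and $Y_u=u^{\mathsf T}X-\nu(u)$, and let $Y=Y_{e_1}$. Each $Y_u$ is $\eta$-symmetric, so $\Pr(Y_u\ge0)$ and $\Pr(Y_u\le0)$ both exceed $1/3$. By tightness of $P$, the function $\nu$ is bounded.

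For any plane $E\ni u$, let $t_{u,E}=\nu(u)-u^{\mathsf T}\mu_E$. Lemma A.1 gives
$$u^{\mathsf T}X_E=Y_u+t_{u,E}\sim_{4\eta}Y_u. \tag{A.5}$$
Using (A.3)–(A.5) in a plane containing $u$ and $e_1$, we find $\lambda_u>0$ such that
$$Y_u\sim_{13\eta}\lambda_uY,\qquad|\log\lambda_u|\le7\eta. \tag{A.6}$$
Consequently,
$$\omega_Y(t_{u,E}/2)\le\omega_Y(t_{u,E}/\lambda_u)\le13\eta+4\eta+13\eta=30\eta.$$
Since $\omega_Y(t)\to1$, the number $r=\sup_{u,E}|t_{u,E}|$ is finite. By monotonicity, $\omega_Y(r/4)\le30\eta$.

Lemma A.2 supplies $\mu$ with $|\nu(u)-u^{\mathsf T}\mu|\le8r$ for all unit $u$. A shift of size at most $8r$ moves the distribution of $\lambda_uY$ by at most $\omega_Y(16r)\le64\cdot30\eta$. With $\eta'=2000\eta$, we conclude that
$$u^{\mathsf T}(X-\mu)\sim_{\eta'}\lambda_uY\qquad\text{for every unit }u. \tag{A.7}$$

*Step 4: the case $d\ge3$.* Take $W=X-\mu$. Since $|\lambda_u/\lambda_v-1|\le15\eta$, relation (A.7) gives, for all unit $u,v$ and real $t$,
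$$F_u(t-15\eta|t|)-2\eta'\le F_v(t)\le F_u(t+15\eta|t|)+2\eta'.$$
Averaging over $u$, we may replace $F_u$ by $\bar F$.

For $d\ge3$, the first coordinate of $V$ has a density proportional to $(1-t^2)^{(d-3)/2}$ on $(-1,1)$, which is even and nonincreasing in $|t|$. Away from 0, the scale mixture $\bar F$ has a density $\bar f$ with the same two properties, and so $|t|\bar f(t)\le1/2$. Hence
$$\bar F(t+15\eta|t|)-\bar F(t-15\eta|t|)\le\tfrac12\log\frac{1+15\eta}{1-15\eta}\le16\eta .$$
Thus $\|F_v-\bar F\|_\infty\le2\eta'+16\eta$, and (A.2) completes this case.

*Step 5: the case $d=2$.* Here the density bound fails, so we choose a more accurate shape matrix. We adapt the classical inertia-ellipsoid proof that a finite-dimensional norm with transitive isometry group is Euclidean.

There is only one plane $E$, and we translate so that $\mu_E=0$. Define $\sigma(w)=\|w\|\lambda_{w/\|w\|}$ and $\sigma(0)=0$. By (A.6), $w^{\mathsf T}X\sim_{13\eta}\sigma(w)Y$. By (A.4), $\sigma(M^{\mathsf T}w)Y\sim_{31\eta}\sigma(w)Y$ for $M\in\mathcal M_E$. Therefore the finite number
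$$a=\sup_{M\in\mathcal M_E,\;w\ne0}\big|\log\{\sigma(M^{\mathsf T}w)/\sigma(w)\}\big|$$
satisfies $\omega_Y^\times(a/2)\le31\eta$.

Let $K$ be the convex hull of $\{w:\sigma(w)\le1\}$. It is bounded and has interior points, so $J=\int_Kww^{\mathsf T}dw$ is positive definite. For $M\in\mathcal M_E$ we have $M^{\mathsf T}K\subseteq e^aK$ and $\det M=1$. Hence
$$M^{\mathsf T}JM=\int_{M^{\mathsf T}K}ww^{\mathsf T}dw\preceq e^{4a}J .$$
The matrix $J^{-1/2}M^{\mathsf T}J^{1/2}$ therefore has determinant 1 and norm at most $e^{2a}$, so both its singular values lie in $[e^{-2a},e^{2a}]$.

It follows that replacing $w$ by $M^{\mathsf T}w$ changes the ratio $\sigma(w)/\|J^{-1/2}w\|$ by a factor between $e^{-3a}$ and $e^{3a}$. This ratio depends only on the direction of $w$, and by (A.3) any direction can be carried to any other. So, for all unit $u,v$,
$$\big|\log\{\sigma(J^{1/2}u)/\sigma(J^{1/2}v)\}\big|\le3a.$$
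For $W=J^{1/2}X$ we obtain $\|F_u-F_v\|_\infty\le26\eta+\omega_Y^\times(3a)\le212\eta$. Average over $v$ and apply (A.2). □

### A.4. Proofs of Theorem 3 and Corollary 1

By Theorem 1, it suffices to prove (4.1) with $\epsilon=\Xi(P)$. Since $n\epsilon^2\ge C$, constant factors in front of $e^{-cn\epsilon^2}$ can be absorbed into $c$.

If $\tau(P)=\epsilon$, each half of the sample contains the heaviest atom except with probability at most $(1-\epsilon)^{n_0}$. When both do, $p_n=0$, which proves this case.

Now suppose $\max\{A(P),\Gamma(P)\}=\epsilon$. We may ignore the reset to zero, as it only lowers $p_n$. By (2.2), $\rho(\hat P,P)\le\epsilon/40$ except with probability $e^{-cn\epsilon^2}$. Condition on a pilot sample with this property. By (2.3),
$$0.95\epsilon\le\max(\hat A,\hat\Gamma)\le1.05\epsilon.$$

In Case 1, $A(P)\ge0.9\epsilon$. The functional $A_0$ is 1-Lipschitz for $\rho$ and vanishes at $N(0,I_d)$. By (2.2), both $\Pr(S<\epsilon/2)$ and $\Pr^*(S^*\ge\epsilon/2)$ are at most $e^{-cn\epsilon^2}$. This gives (4.1).

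In Case 2, $k\le2C_1/\epsilon^2$, so $m\ge cn\epsilon^2$. By (2.2) in dimension 2 and the choice of $C_1$, we have $\rho(R_j,B_{I_j}P)\le\hat\Gamma/4$ with probability at least $0.9$. On this event,
$$\rho_{\hat\gamma}(R_j,B_{I_j}\hat P)\le\hat\Gamma/4+\epsilon/40<\hat\Gamma/2.$$
Since $\rho_{\hat\gamma}(B_0\hat P,B_1\hat P)=\hat\Gamma$, the guess is then correct. Hoeffding's inequality bounds both $\Pr(S<0.7m)$ and $\Pr^*(S^*\ge0.7m)$ by $e^{-0.08m}$. This proves Theorem 3.

For Corollary 1, marginals of a member of $\mathcal E_d$ belong to $\mathcal E_s$, so Theorem 2 applies given $\hat J$. Under the alternative, $\epsilon'=\max_J\Xi(P_J)\ge c\epsilon$ by Theorem 1. There are at most $(ed/s)^s$ sets $J$. By (2.2) and a union bound, all empirical marginals are within $\rho$-distance $\epsilon'/8$ of the true ones, except with probability $e^{-cn\epsilon^2}$. On that event, (2.3) gives $\Xi(P_{\hat J})\ge\epsilon'/2$. Apply Theorem 3 to the second half of the data. □

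### A.5. Proof of Theorem 4

We use the second-moment method (Ingster and Suslina, 2003) with a hidden non-Gaussian direction, as in Diakonikolas, Kane and Stewart (2017). Let $\Phi$ be the standard normal distribution function. Fix an even function $g$, vanishing outside $[-1,1]$, with
$$|g|\le1,\qquad\int_0^1g\,d\Phi=0,\qquad g_0=\int_0^{1/2}g\,d\Phi>0.$$
For a unit vector $u$ and $0<\delta\le1/2$, let $P_u$ have density $1+\delta g(u^{\mathsf T}x)$ with respect to $N(0,I_d)$.

We first show that $\Delta(P_u)\ge c\delta$. Suppose $Q\in\mathcal E_d$ and $d_H(P_u,Q)=t$, where we may assume that $t$ is below a small absolute constant. Under $P_u$, a unit projection orthogonal to $u$ is standard normal. Under $Q$, all projections agree up to location and scale. Hence the distribution function $G$ of $u^{\mathsf T}X$ under $P_u$ is within $2t$ of $\Phi\circ\ell$ for some affine $\ell$.

Since $G=\Phi$ at 0 and 1, we have $|\ell(x)-x|\le Ct$ at these two points, and therefore also at $1/2$. Thus $\delta g_0=G(1/2)-\Phi(1/2)\le Ct$, as claimed.

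If $u$ has $s$ nonzero coordinates, the marginal on these coordinates has the same form as $P_u$. So the choice $\delta=C\epsilon$ ensures $\Delta_s(P_u)\ge\epsilon$.

Let $L$ be the likelihood ratio, relative to $N(0,I_d)^{\otimes n}$, of any mixture of such $P_u^{\otimes n}$. The Cauchy–Schwarz inequality gives
$$E_0L^2\ge(1-\beta)^2/\alpha\ge\max(9/4,\ \alpha^{-1/2}). \tag{A.8}$$
For a single $u$, $E_0L^2\le e^{n\delta^2}$, so $n\delta^2\ge\frac12\log(1/\alpha)$. Exchanging the two hypotheses and using $\int(1+\delta g)^{-1}d\Phi\le1+2\delta^2$ gives $n\delta^2\ge\frac14\log(1/\beta)$.

Next, take $s$ disjoint groups of $q=\lfloor d/s\rfloor$ coordinates. Let $u$ have one entry $\pm s^{-1/2}$ in each group, with positions and signs independent and uniform, and let $v$ be an independent copy. The Hermite expansion of $g$ contains only even degrees of at least 2, so
$$0\le E_0\,g(u^{\mathsf T}X)g(v^{\mathsf T}X)\le(u^{\mathsf T}v)^2.$$
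For the mixture over $u$, it follows that $E_0L^2\le E\exp\{n\delta^2(u^{\mathsf T}v)^2\}$.

Now $s\,u^{\mathsf T}v$ is a sum of $s$ independent symmetric variables $\zeta_j\in\{0,\pm1\}$ with $E\exp\{\zeta_j^2\log(1+q)\}=2$. Squared sub-Gaussian norms of independent centered variables are subadditive up to an absolute factor (Vershynin, 2018, Proposition 2.6.1). Hence $E_0L^2\le2$ if $n\delta^2\le cs\log(1+q)$, contradicting (A.8). Since $\log(1+q)\ge c\log(ed/s)$, the three lower bounds on $n\delta^2$ prove the theorem. □

### A.6. Proof of Theorem 6

In this proof and the next, constants may depend on $d$, $\phi$ and the distribution of $Z$.

*Step 1: expansion.* For $k$ copies of $Z$, let $\bar Z$ and $\hat V$ be the sample mean and covariance matrix. Put
$$e_k=\|\bar Z\|+\Big\|\frac1k\sum_iZ_iZ_i^{\mathsf T}-I_d\Big\|+k^{-1/2},\qquad \mathbb Z_k(M,b)=\frac1{\sqrt k}\sum_i\{\phi(MZ_i+b)-\Psi(M,b)\}.$$
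Suppose a random matrix $M$ satisfies $M=I_d+O_P(k^{-1/2})$ and $M\hat VM^{\mathsf T}=I_d$. Define
$$\xi=\frac1{\sqrt k}\sum_i\phi(M(Z_i-\bar Z))=\mathbb Z_k(M,-M\bar Z)+\sqrt k\,\Psi(M,-M\bar Z).$$

Assumption 1 gives $E\|\phi(M'Z+b)-\phi(Z)\|^2\to0$ as $(M',b)\to(I_d,0)$. By the asymptotic equicontinuity in (a), the first term is $\mathbb Z_k(I_d,0)+o_P(1)$.

We have $\Psi(O,0)=0$ for orthogonal $O$, so $\dot\Psi(\cdot,0)$ vanishes on antisymmetric matrices. The symmetric part of $M-I_d$ is $-(\hat V-I_d)/2+O_P(k^{-1})$. Therefore (b) yields
$$\xi=k^{-1/2}\textstyle\sum_i\psi(Z_i)+o_P(1). \tag{A.9}$$
Applied to the full sample with $M=\hat\Sigma^{-1/2}\Sigma^{1/2}$, this gives the expansion of $T_n$. Its limit follows from the central limit theorem in $\mathcal H$.

*Step 2: summing over blocks.* The matrix $G=\hat\Sigma_0^{-1/2}\Sigma^{1/2}$ equals $I_d+O_P(k^{-1/2})$ and is independent of the other blocks. It therefore suffices to treat an arbitrary deterministic sequence with $\|G-I_d\|\le Kk^{-1/2}$, allowing constants to depend on $K$.

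The columns of $\mathbf Y_j$ are $M(Z_i-\bar Z)$, where $M=O_j^{\mathsf T}L^{-1}O_jG$ and $L$ is the Cholesky factor of $O_jG\hat VG^{\mathsf T}O_j^{\mathsf T}$. Thus $M\hat VM^{\mathsf T}=I_d$. The Cholesky factor is smooth near $I_d$, so $\|M-I_d\|\le Ce_k$ whenever $e_k\le c$. Hence (A.9) applies to each block sum $\xi_j$.

On $\{e_k\le c\}$, differentiability gives $\|\Psi(M,-M\bar Z)\|\le Ce_k$. On $\{e_k>c\}$, boundedness of $\phi$ gives $\|\xi_j\|\le C\sqrt k\,e_k$. In both cases,
$$\|\xi_j\|\le\sup_{M',b}\|\mathbb Z_k(M',b)\|+C\sqrt k\,e_k,$$
where the supremum is over the neighborhood in (a). This supremum is bounded in probability and has bounded differences of order $k^{-1/2}$, so its tails are uniformly sub-Gaussian. Also, $ke_k^2$ is uniformly integrable, by the central limit theorem and $E\|Z\|^4<\infty$. Thus $\|\xi_j\|^2$ is uniformly integrable, and the remainder in (A.9) tends to zero in mean square.

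By Theorem 5 and Assumption 1, $E\xi_j=0$ exactly. The remainders are therefore independent and centered, and
$$E\Big\|\frac1{\sqrt m}\sum_j\xi_j-\frac1{\sqrt{mk}}\sum_{j,i}\psi(Z_{ji})\Big\|^2=E\Big\|\xi_1-\frac1{\sqrt k}\sum_i\psi(Z_{1i})\Big\|^2\to0. \tag{A.10}$$
The pilot block holds a vanishing fraction of the data, so $T_n^\circ-T_n\to0$ in probability.

*Step 3: the randomization distribution.* We follow the argument of Hoeffding (1952). Let $\xi_j'$ and $\xi_j''$ be the block sums after two independent Haar rotations of $\mathbf Y_j$. Given $\mathbf Y_j$, they are independent with mean zero, so they are uncorrelated. By Theorem 5, each has the distribution of $\xi_j$.

By (A.10), the pair $m^{-1/2}\sum_j(\xi_j',\xi_j'')$ is tight, and its covariances converge to those of two independent copies of $\mathbb G$. Uniform integrability gives Lindeberg's condition, so the pair converges in distribution to these two copies.

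Consequently, for each $t$, the variable $\Pr^*(S^*\le t)$ has mean tending to $F(t)$ and second moment tending to $F(t)^2$. It thus converges to $F(t)$ in probability, and the convergence is uniform in $t$ because $F$ is continuous. This proves $p_n^\circ-\{1-F(T_n)\}\to0$ in probability.

Since $1-F(T_n)$ is asymptotically uniform, the probability that the two tests disagree tends to zero. Contiguity transfers these conclusions to the alternatives in part 1.

*Step 4: consistency.* Put $Z=\Sigma^{-1/2}(X-\mu)$ and $\theta=E\phi(Z)\ne0$. In each block, $M\to I_d$ and $\bar Z\to0$ in probability. Exchangeability and bounded convergence give
$$E\|k^{-1/2}\xi_j-\theta\|\le E\|\phi(M(Z_1-\bar Z))-\phi(Z_1)\|+Ck^{-1/2}\to0.$$
So $T_n^\circ/(mk)\to\|\theta\|^2$ in probability. Given the data, the rotated block sums are independent, centered and bounded by $C\sqrt k$. Hence $E^*S^*\le Ck$, and Markov's inequality gives $p_n^\circ\le Ck/T_n^\circ\to0$ in probability. □

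### A.7. Proof of Proposition 2

The polar angles are smooth off the hyperplane $z_{d-1}=0$, with gradients bounded by $C/|z_{d-1}|$. Assumption 1 follows from this and the centering of $\tilde\kappa_\Theta$.

For (b), the conditions on $f_Z$ make the density of $MZ+b$ a continuously differentiable function of $(M,b)$ with values in $L_1$. Since $\phi$ is bounded, $\Psi$ is differentiable.

If (c) failed, $\phi$ would take values in a finite-dimensional space almost everywhere on some sphere. This is impossible, since Gaussian kernel functions at distinct points are linearly independent.

For (a), each function in the class has the form $G(\|y\|,\Theta(y))$ with $y=Mz+b$, where the derivatives of $G$ up to order $d$ are bounded uniformly over $\|f\|\le1$. We construct $L_2$ brackets of size $O(t)$.

The set $\{\|z\|>t^{-1/2}\}$ has probability $O(t^2)$, so constant brackets suffice there. On $[0,Ct^{-1/2}]\times[-\pi,\pi]^{d-1}$, the functions $G$ admit a uniform $t$-net of log-cardinality $O(t^{-3/2})$ (van der Vaart and Wellner, 1996, Theorem 2.7.1).

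If $\|z\|\le\delta^{-1/(4d)}$ and $|y_{d-1}|\ge\delta^{1/2}$, then changing $(M,b)$ by at most $\delta$ changes $(\|y\|,\Theta(y))$ by $O(\delta^{1/4})$. By the fourth moment and the bound on $f_Z$, the remaining $z$ have probability $O(\delta^{1/d}+\delta^{1/4})$. So a $\delta$-net for $(M,b)$ suffices, with $\delta$ a fixed power of $t$.

The bracketing entropy is therefore $O(t^{-3/2})$. Its square root is integrable at zero, so the class is Donsker (van der Vaart and Wellner, 1996, Theorem 2.5.6). □
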